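\documentclass[a4paper,12pt]{scrartcl}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGammaL}{P\Gamma L}
\DeclareMathOperator{\PG}{PG}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Asymptotic enumeration of large partial spreads\\and related combinatorial objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

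\begin{document}
\maketitle

\begin{abstract}
  The number of maximum partial $k$-spreads in $\F_q^v$ is shown to be at most
  $2^{O((kv\log q)^2\,q^{v-k-\lceil k/2\rceil})}$. Apart from the factor
  $(kv\log q)^2$ this is best possible in a wide range of parameters, which
  includes the partial plane spreads in $\PG(6,q)$. Partial spreads of
  smaller size are counted as well, in many cases with the exact leading term
  of the logarithm. As consequences, we find the order of growth for MRD codes
  of full rank distance, we show that there are $2^{n^{1/2+o(1)}}$ translation
  planes of square order $n$ and no more of any other order, and we prove that
  Dillon's partial spread class contains $2^{\Theta(2^k)}$ bent functions in
  $2k$ variables.
\end{abstract}

\subsection*{MSC Classification}
51E23; 51E14; 51A40; 05A16; 94B60

\section{Introduction}\label{sec:intro}

A partial $k$-spread in $\F_q^v$ is a family of $k$-dimensional subspaces, any
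two of which intersect trivially. Translation planes, maximum rank distance
(MRD) codes of full rank distance and the bent functions of Dillon's class
$\mathcal{PS}$ can all be described by partial spreads. Complete lists of the
large partial spreads exist only for very small parameters, for example for
lines in $\PG(4,2)$ \cite{GSS} and in $\PG(5,2)$ \cite{MT}. Honold, Kiermaier
and Kurz \cite{HKK} have treated planes in $\PG(6,2)$. They found $715$ types of
maximum partial spreads and derived that there are $37$ types of binary
$3\times4$ MRD codes of rank distance $3$. In this article we ask how long such
lists are for general $q$, $k$ and $v$.

To describe the situation, put
\begin{equation}\label{eq:NQL}
  N=\frac{q^v-1}{q^k-1},\qquad Q=q^{\lceil k/2\rceil},\qquad L=kv\log q,
\end{equation}
where $\log$ is the binary logarithm. A partial spread has at most $N$ members,
and each of them can be written down with $L$ bits. So there are at most
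$2^{NL}$ partial spreads. For fixed $q$ and $k$ and very large $v$, the exponent
has the right order even for spreads, by the counting result of Keevash, Sah and
Sawhney \cite{KSS}. That result does not reach the dimensions which matter in
Finite Geometry, such as $v=2k$ and $v=2k+1$. There, the classical source of many
examples is the net replacement of Andr\'e \cite{Andre}, which gives about
$2^{N/Q}$ spreads for even $k$ and $v=2k$. The closest upper bounds known to us
are due to Mattheus and Van de Voorde \cite{MV}. Using the container method, they
bound the number of partial line spreads in odd projective dimension and of
partial plane spreads in $\PG(5,q)$, for large $q$, by the number of subsets of a
set that is slightly larger than a spread. This approach is well suited to
partial spreads which miss a fixed proportion of the points. For spreads, it
leaves an exponent far above $N/Q$.

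Our main result is that $N/Q$ is essentially the true exponent. For all
parameters, the logarithm of the number of partial spreads of size $N-\delta$ is
at most
\[
  5L^2N/Q+8L\delta .
\]
It is at least $(N/Q+\delta)/13$ for all sizes from $N/2$ up to the size of the
standard construction, provided that $k$ is even and $v=2k$ or $v\ge3k$, or that
$k$ is odd and $v=2k+1$ or $v\ge 3k+1$. In particular, in the setting of
\cite{HKK} with an arbitrary field, the number of types of maximum partial plane
spreads in $\PG(6,q)$ and the number of types of $3\times4$ MRD codes of rank
distance $3$ both lie between $2^{(1-o(1))q^2}$ and $2^{O(q^2\log^2q)}$. The
number of translation planes of order $n$ is at most $2^{40\sqrt n\log^4n}$. So
for square orders, no construction of translation planes can outnumber Andr\'e's
by more than a polylogarithmic factor in the exponent.

Our second result concerns larger $\delta$, where the logarithmic factors can be
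removed. For $\delta\ge L^2N/Q$ we find the leading term of the logarithm if $k$
and $v$ are fixed, and also if $v=2k$ and $\delta=o(N)$. Moreover, the total
number of partial $k$-spreads in $\F_q^{2k}$ is $2^{\Theta(q^k)}$, with absolute
constants. For $q=2$ this determines the order of growth of Dillon's class
$\mathcal{PS}$ \cite{Dillon}, which has been counted exactly in eight variables
by Langevin and Hou \cite{LH}.

The first result rests on a rigidity property: a large partial spread is almost
determined by a proportion $O(L/Q)$ of its members. The underlying
Lemma~\ref{lem:conflict} is a robust form of the familiar lower bound on the size
of a vector space partition, and is akin to Bruck's bound for nets \cite{Bruck}.
The connection between defining sets and enumeration is known from Latin squares
\cite{GHM}. For the second result we use the algorithm of Kleitman and Winston
\cite{KW}. The new ingredient there is Lemma~\ref{lem:super}, which plays points
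and hyperplanes off against each other. Our lower bounds use only Andr\'e's nets
and a product construction. We do not remove the factor $L^2$ for maximum partial
spreads, we have no matching lower bound in the remaining dimensions $v\le3k$,
and we do not contribute to the determination of the maximum size itself.

Notation and known results are collected in Section~\ref{sec:pre}.
Section~\ref{sec:large} deals with partial spreads close to the maximum size, and
Section~\ref{sec:small} with those of larger deficiency. The consequences for MRD
codes and subspace codes are drawn in Section~\ref{sec:mrd}, and those for
translation planes and bent functions in Section~\ref{sec:planes}.

\section{Preliminaries}\label{sec:pre}

\subsection{Subspaces}

Let $V=\F_q^v$, where $k\ge2$ and $v\ge2k$. The symbols $N$, $Q$, $L$ always
refer to \eqref{eq:NQL}, and we put
\[
  e=\lceil k/2\rceil,\qquad n=v-k,\qquad r=v\bmod k,
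\]
so that $Q=q^e$. Dimensions are vector space dimensions. A $j$-subspace has
$[j]=(q^j-1)/(q-1)$ points, and $\#(X\cap Y)$ is the number of common points of
$X$ and $Y$. Subspaces are \emph{disjoint} if they have no common point, and they
\emph{meet} otherwise. We often use $[k-j]\le q^{-j}[k]$.

The number of $k$-subspaces is $\qbinom vk<4q^{k(v-k)}\le 2^L-1$. Hence for every
real $x\ge0$,
\begin{equation}\label{eq:sets}
  \text{there are at most $2^{Lx}$ sets of at most $x$ subspaces of dimension $k$.}
\end{equation}
The group $\PGammaL(v,q)$, which defines the isomorphism types, has order at most
$q^{v^2}$. The binary entropy function is denoted by $H$.

\begin{lemma}\label{lem:cs}
  Let $\cA$ be a nonempty set of $h\omega$ subspaces of dimension $k$, all
  contained in a set of $\omega[k]$ points. Then
  $\sum_{Y\in\cA}\#(X\cap Y)\ge h[k]$ for some $X\in\cA$.
\end{lemma}

\begin{proof}
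  If $\nu(P)$ members pass through the point $P$, the Cauchy--Schwarz inequality
  gives $\sum_{X,Y}\#(X\cap Y)=\sum_P\nu(P)^2\ge(h\omega[k])^2/(\omega[k])
  =\#\cA\cdot h[k]$.
\end{proof}

\subsection{Partial spreads}

The points not covered by a partial $k$-spread are its \emph{holes}. A partial
spread of size $m$ has $\delta[k]$ holes, where $\delta=N-m$. We call $\delta$
the \emph{deficiency}; it is not an integer if $k\nmid v$. The number of partial
$k$-spreads of size $m$ in $V$ is denoted by $P(m)$, and the largest possible
size by $A(v)$.

\begin{fact}\label{fct:size}
  \begin{enumerate}[(a)]
  \item \textup{\cite{Beutelspacher}} We have $A(v)\ge q^n+A(n)>N-q^r$.
  \item \textup{\cite{NS}} If $k>[r]$, in particular if $r\le1$, then
    $A(v)=q^n+A(n)$.
  \end{enumerate}
\end{fact}

By part (a), the deficiency of a maximum partial spread does not increase when
$v$ is replaced by $v+k$, and it changes by integers, cf.\ \cite{HKKsurvey}. So
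for any fixed $q$ and $k$, the equation $A(v)=q^n+A(n)$ holds for all
sufficiently large $v$. We also note that
\begin{equation}\label{eq:Nbounds}
  q^n<N<\tfrac43q^n\qquad\text{and}\qquad q^r\le q^{n-e}<N/Q .
\end{equation}

\subsection{Subspace codes}\label{subsec:codes}

Let $1\le t<k$ and $d=k-t+1$. Two distinct $k$-subspaces are in \emph{conflict}
if they share a $t$-subspace. A set of $k$-subspaces without conflicts is a
constant dimension code of subspace distance at least $2d$, for short a
\emph{code}. Put
\[
  b=\qbinom kt\qquad\text{and}\qquad Q_t=q^{t\lceil d/2\rceil}.
\]
Given a set $\cT$ of $t$-subspaces, a \emph{$\cT$-code} is a code whose members
have all their $t$-subspaces in $\cT$. A $\cT$-code of size $m$ leaves $\delta b$
elements of $\cT$ uncovered, where $\delta=\#\cT/b-m$ is again called the
deficiency. If $t=1$ and $\cT$ consists of all points, then the $\cT$-codes are
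the partial spreads, the two notions of deficiency agree, and $Q_1=Q$.

\subsection{MRD codes}\label{subsec:mrd}

A $k\times n$ \emph{MRD code} of rank distance $d$ is a set of $q^{nt}$ matrices
in $\F_q^{k\times n}$ whose pairwise differences have rank at least $d$.
Linearity is not required. Such codes exist whenever $k\le n$ \cite{Delsarte}.
Sending $M$ to the row space of $(I_k\mid M)$ identifies the matrices with the
$k$-subspaces disjoint from a fixed $n$-subspace $S$. There are $bq^{nt}$
subspaces of dimension $t$ disjoint from $S$. If $\cT$ is their set, the MRD
codes therefore correspond to the $\cT$-codes of deficiency $0$. For $d=k$, the
lifted code is a partial spread covering precisely the points outside $S$.

\subsection{Independent sets}

The following lemma goes back to Kleitman and Winston \cite{KW}; see
\cite{Samotij} for a survey.

\begin{lemma}\label{lem:kw}
  Let $u'\ge u>0$ and $\beta>0$. Let $G$ be a graph on at most $u'$ vertices.
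  Suppose that every set $W$ of more than $u$ vertices contains a vertex which is
  equal or adjacent to at least $\beta\#W$ vertices of $W$. Then every
  independent set $I$ has a subset $T$ with
  \[
    \#T\le\beta^{-1}\ln(u'/u)+1\qquad\text{and}\qquad I\subseteq T\cup C(T),
  \]
  where $C(T)$ is a set of at most $u$ vertices that depends only on $T$.
\end{lemma}

\begin{proof}
  Start with $T=\emptyset$ and the full vertex set $W$. While $\#W>u$, take a
  vertex $x$ of maximum degree in $G[W]$, breaking ties by a fixed order. If
  $x\notin I$, delete it from $W$. If $x\in I$, add it to $T$ and delete it from
  $W$ together with its neighbors. A step of the second kind multiplies $\#W$ by
  at most $\exp(-\beta)$, which gives the bound on $\#T$. Let $C(T)$ be the final
  set $W$. The procedure takes the same course if $I$ is replaced by $T$.
\end{proof}

\section{Partial spreads close to the maximum size}\label{sec:large}

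The lower bounds in this section require the condition
\begin{equation}\label{eq:cond}
  n=2e\qquad\text{or}\qquad n\ge2e+k .
\end{equation}
For even $k$ it says that $v=2k$ or $v\ge3k$, and for odd $k$ that $v=2k+1$ or
$v\ge3k+1$. Our aim is the following result.

\begin{theorem}\label{thm:main}
  Let $m\le N$ be a nonnegative integer and $\delta=N-m$.
  \begin{enumerate}[(a)]
  \item For all $q$, $k$ and $v$,
    \[
      \log P(m)\le5L^2N/Q+8L\delta .
    \]
  \item If \eqref{eq:cond} holds and $N/2\le m\le q^n+A(n)$, then
    \[
      \log P(m)\ge(N/Q+\delta)/13 .
    \]
  \end{enumerate}
\end{theorem}

\subsection{Rigidity}

We work with codes of any strength $t$ as in Section~\ref{subsec:codes}, since
this makes no difference to the arguments.

\begin{lemma}\label{lem:conflict}
  Let $\cS$ be a code, $\eta>0$, and let $Y\notin\cS$ be a $k$-subspace in
  conflict with at most $\eta Q_t$ members of $\cS$.
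  \begin{enumerate}[(a)]
  \item At most $(q^{-t}+\eta)b$ of the $t$-subspaces of $Y$ are covered by $\cS$.
  \item If $t=1$, $v=2k$, and $\cS$ is a partial spread of deficiency $\delta$,
    then at most $\bigl(q^{-k}(\delta+\eta Q)+\eta\bigr)[k]$ points of $Y$ are
    covered by $\cS$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  A subspace of codimension $j$ in $Y$ contains at most $q^{-tj}b$ subspaces of
  dimension $t$. Two subspaces of codimension less than $\lceil d/2\rceil$ in $Y$
  intersect in dimension at least $k-(d-1)=t$. So at most one member $X\in\cS$
  intersects $Y$ in codimension $j<\lceil d/2\rceil$. Each other member in
  conflict with $Y$ covers at most $b/Q_t$ of its $t$-subspaces, so together they
  cover at most $\eta b$. The member $X$, if it exists, covers at most
  $q^{-tj}b$, and $j\ge1$ as $X\ne Y$. This proves (a).

  In the situation of (b), at least $\#\cS-\eta Q$ members are disjoint from both
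  $X$ and $Y$. Since $v=2k$, each of them has at least $[j]$ points in the
  $(k+j)$-subspace $X+Y$. Hence
  \[
    (\#\cS-\eta Q)\,[j]\le[k+j]-2[k]+[k-j]=(q^k-q^{k-j})\,[j].
  \]
  With $\#\cS=q^k+1-\delta$ we get $q^{-j}\le q^{-k}(\delta+\eta Q)$.
\end{proof}

\begin{lemma}\label{lem:rigid}
  Let $\cS$ be a $\cT$-code of size $m$ and deficiency $\delta$. Let $D>0$ and
  $\rho<1$ be such that every $k$-subspace $Y\notin\cS$ in conflict with at most
  $D$ members has at most $\rho b$ of its $t$-subspaces covered by $\cS$. Then
  there is a subset $\cR\subseteq\cS$ with $\#\cR\le Lm/D+1$ such that every
  $\cT$-code $\cS'\supseteq\cR$ satisfies
  \[
    \#(\cS'\setminus\cS)\le\frac{\delta}{1-\rho}.
  \]
\end{lemma}

\begin{proof}
  Call a $k$-subspace \emph{heavy} if it is in conflict with more than $D$ members
  of $\cS$. For any nonempty set of heavy subspaces, some member of $\cS$ is in
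  conflict with more than a proportion $D/m$ of them. We repeatedly put such a
  member into $\cR$ and discard the heavy subspaces in conflict with it. At the
  start there are fewer than $2^L$ heavy subspaces, and $1-x\le2^{-x}$ for
  $x\ge0$. So none is left after $\lceil Lm/D\rceil$ steps.

  Let $\cS'\supseteq\cR$ be a $\cT$-code and $Y\in\cS'\setminus\cS$. Then $Y$ is
  not in conflict with any member of $\cR$, so it is not heavy. Therefore $Y$
  contains at least $(1-\rho)b$ of the $\delta b$ elements of $\cT$ which are not
  covered by $\cS$. Distinct members of $\cS'$ have no $t$-subspace in common,
  and the claim follows.
\end{proof}

\begin{lemma}\label{lem:count}
  The number of $\cT$-codes of size $m$ and deficiency $\delta\ge0$ is at most
  $2^x$, where $x=4L^2m/Q_t+L+8L\delta$.
\end{lemma}

\begin{proof}
  Fix an order on these codes, and let $\cS$ be one of them. By
  Lemma~\ref{lem:conflict}(a) with $\eta=1/4$, we may apply Lemma~\ref{lem:rigid}
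  with $D=Q_t/4$ and $\rho=3/4$. Let $\cS'$ be the first $\cT$-code of size $m$
  that contains the resulting set $\cR$. It depends only on $\cR$. As $\cS$ and
  $\cS'$ have the same size, their symmetric difference has at most $8\delta$
  elements. The code $\cS$ is determined by $\cR$ and this symmetric difference.
  Now use \eqref{eq:sets}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
  Apply Lemma~\ref{lem:count} with $t=1$, and use $m\le N$ and $L\le L^2N/Q$.
\end{proof}

\subsection{Independent net replacements}

\begin{lemma}\label{lem:andre}
  Assume \eqref{eq:cond} and put $w=(Q-1)q^{n-2e}$. There are pairwise disjoint
  sets $\cZ,\cA_1,\cB_1,\ldots,\cA_w,\cB_w$ of $k\times n$ matrices with
  $\#\cA_i=\#\cB_i=Q+1$ and the following property. The union of $\cZ$ with one
  of the sets $\cA_i$, $\cB_i$ for each $i$ is always an MRD code of rank
  distance $k$.
\end{lemma}

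\begin{proof}
  First let $n=2e$. Choose an $\F_q$-subspace $X\le\F_{Q^2}$ of dimension $k$ and
  view matrices as $\F_q$-linear maps $X\to\F_{Q^2}$. Following \cite{Andre}, put
  $\cZ=\{0\}$ and
  \[
    \cA_c=\{x\mapsto ax\mid a^{Q+1}=c\},\qquad
    \cB_c=\{x\mapsto ax^Q\mid a^{Q+1}=c\}\qquad(c\in\F_Q^*).
  \]
  All these maps are injective, and so is the difference of two distinct maps of
  the same shape. If $ax=a'x^Q$ has a solution $x\ne0$, then $a/a'=x^{Q-1}$ and
  hence $a^{Q+1}=a'^{\,Q+1}$. So a map in $\cA_c$ and a map in $\cB_{c'}$ have an
  injective difference for $c\ne c'$. The equation has at most $Q<\#X$ solutions,
  so $\cA_c$ and $\cB_c$ are disjoint as well. Each admissible union has
  $1+(Q-1)(Q+1)=q^n$ elements.

  For $n\ge2e+k$, fix a $k\times(n-2e)$ MRD code $\mathcal{C}$ of rank distance
  $k$. For each $M\in\mathcal{C}$, append $M$ to all matrices of the above
  configuration, and let $\cZ=\{(0\mid M)\mid M\in\mathcal{C}\}$. Matrices with
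  different $M$ have rank distance $k$, so the choices for different $M$ are
  independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
  Lift the codes of Lemma~\ref{lem:andre} and add a fixed maximum partial spread
  of $S$. This gives $2^w$ partial spreads of size $m^*=q^n+A(n)$. Let
  $w'=\min\{w,\lfloor m/(Q+1)\rfloor\}$. We make the choice between $\cA_i$ and
  $\cB_i$ freely for $i\le w'$, and we fill up to size $m$ with fixed further
  members. Thus $\log P(m)\ge w'$.

  By \eqref{eq:Nbounds}, $w\ge q^n/(2Q)\ge3N/(8Q)$. From $m>Q^2/2$ we get
  $m\ge Q+1$, and hence $\lfloor m/(Q+1)\rfloor\ge m/(2Q+2)\ge N/(6Q)$. So
  \[
    \log P(m)\ge N/(6Q).
  \]
  On the other hand, $m\ge m^*/2$ gives $P(m)\ge\binom{m^*}{m}\ge2^{m^*-m}$. By
  Fact~\ref{fct:size}(a) and \eqref{eq:Nbounds},
  \[
    \log P(m)\ge\delta-N/Q .
  \]
  Add $12$ times the first inequality to the second one.
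\end{proof}

\subsection{Maximum partial spreads}

\begin{theorem}\label{thm:max}
  \begin{enumerate}[(a)]
  \item The number $P=P(A(v))$ of maximum partial $k$-spreads in $\F_q^v$ always
    satisfies $\log P\le6L^2N/Q$. If \eqref{eq:cond} holds, and if $k>[r]$ or $v$
    is sufficiently large, then $\log P\ge N/(13Q)$.
  \item Let $k$ be odd, and let $I$ be the number of isomorphism types of maximum
    partial $k$-spreads in $\PG(2k,q)$. Then
    \[
      q^{(k+1)/2}-1-(2k+1)^2\log q\;\le\;\log I\;\le\;
      8k^2(2k+1)^2\,q^{(k+1)/2}\log^2q .
    \]
  \end{enumerate}
\end{theorem}

\begin{proof}
  A maximum partial spread has $\delta<q^r<N/Q$, and $L\ge8$. So (a) follows from
  Theorem~\ref{thm:main}, Fact~\ref{fct:size} and the comment after it. In (b) we
  have $n=2e$, $r=1$ and $N<\frac43Q^2$, which gives the upper bound. The proof
  of Theorem~\ref{thm:main}(b) provides $2^{Q-1}$ maximum partial spreads, and an
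  isomorphism type contains at most $q^{v^2}$ of them.
\end{proof}

\begin{remark}
  The upper bound needs no information on the maximum size or on the possible
  hole sets. For spreads, Lemma~\ref{lem:rigid} says that each spread contains at
  most $4LN/Q+1$ members which lie in no other spread simultaneously. Up to the
  factor $O(L)$ this cannot be improved under \eqref{eq:cond}, as such a set has
  to meet each of the $w$ replaceable nets of Lemma~\ref{lem:andre}.
\end{remark}

\section{Partial spreads of larger deficiency}\label{sec:small}

Once $\delta$ exceeds $L^2N/Q$, the many maximum partial spreads cease to matter.
To first order in the exponent, we get the same count as for the subsets of a
single one.

\begin{theorem}\label{thm:small}
  \begin{enumerate}[(a)]
  \item There is an absolute constant $C$ such that for all $q$ and $k$, the
    number of partial $k$-spreads in $\F_q^{2k}$ lies between $2^{q^k+1}$ and
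    $2^{Cq^k}$.
  \item Consider a sequence of parameters with $q^k\to\infty$ and
    $L^2N/Q\le\delta\le N/2$, where $\delta=N-m$. Assume that $k$ and $v$ are
    fixed, or that $v=2k$ and $\delta=o(N)$. Then
    \[
      \log P(m)=(1+o(1))\,N\,H(\delta/N).
    \]
  \end{enumerate}
\end{theorem}

Let $\cS_0$ be a partial spread of deficiency $\omega\ge1$. A $k$-subspace is
\emph{free} if it is disjoint from all members of $\cS_0$, and a partial spread
of free subspaces is an \emph{extension} of $\cS_0$. The extensions are the
independent sets of the graph in which two distinct free subspaces are adjacent
if they meet.

\subsection{Large fields}

The first step is the standard container argument, as used in \cite{MV}.

\begin{lemma}\label{lem:largeq}
  Put $\tau=2\omega L/\sqrt q+1$. Every extension $\cU$ of $\cS_0$ has a subset
  $T$ with $\#T\le\tau$ and $\cU\subseteq T\cup C(T)$, where $C(T)$ depends only
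  on $T$ and has at most $(1+q^{-1/2})\omega$ elements.
\end{lemma}

\begin{proof}
  Let $\cA$ be a set of $h\omega$ free subspaces, where $h>1+q^{-1/2}$. Distinct
  $k$-subspaces share at most $[k]/q$ points. So by Lemma~\ref{lem:cs}, some
  member of $\cA$ meets at least $q(h-1)\ge h\sqrt q/2$ others. Apply
  Lemma~\ref{lem:kw} with $\beta=\sqrt q/(2\omega)$, $u=(1+q^{-1/2})\omega$ and
  $u'=\max\{u,2^L\}$.
\end{proof}

\subsection{The case $v=2k$}

Lemma~\ref{lem:largeq} is useless for small $q$ and large $k$. The difficulty is
that a family of subspaces may fall into tight clusters which rarely meet each
other. For $v=2k$ we show that such clusters must be small. In this case,
$\dim(X\cap Y)=\dim(X^\perp\cap Y^\perp)$ for all $k$-subspaces $X$ and $Y$. So
$\cS_0^\perp$ is again a partial spread of deficiency $\omega$, and the duals of
free subspaces are free with respect to it. We use the metric
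$\partial(X,Y)=k-\dim(X\cap Y)$.

\begin{lemma}\label{lem:super}
  Let $v=2k$, let $s\ge0$ be an integer, and let $\cA$ be a set of $h\omega$ free
  subspaces with $h>4q^{7s^2}$. Then some member of $\cA$ meets more than
  $q^{s+1}h/512$ members of $\cA$, itself included.
\end{lemma}

\begin{proof}
  Assume the contrary. From $h\le\#\cA<4q^{k^2}$ we get $2s<k$. Call $X,Y\in\cA$
  \emph{close} if $\partial(X,Y)\le s$. Members which are not close share at most
  $[k]/q^{s+1}$ points. Hence for all $X\in\cA$,
  \begin{equation}\label{eq:far}
    \sum_{Y\text{ not close to }X}\#(X\cap Y)\le h[k]/512 .
  \end{equation}

  \paragraph{Step 1: At least half of the members are good.}
  A point $P$ of $X\in\cA$ is a \emph{light} point of $X$ if it lies on at most
  $h/32$ members close to $X$. Let $\theta\,\#\cA\,[k]$ be the number of pairs
  $(X,P)$ such that $P$ is a light point of $X$. We count the triples $(X,Y,P)$
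  such that $P$ is a light point of both $X$ and $Y$. All points involved are
  among the $\omega[k]$ holes of $\cS_0$, so by the Cauchy--Schwarz inequality
  there are at least $\theta^2h\,\#\cA\,[k]$ triples. By the definition of light
  points and by \eqref{eq:far}, there are at most
  $(\theta/32+1/512)\,h\,\#\cA\,[k]$. It follows that $\theta\le1/16$. Thus at
  most a quarter of the members have more than $[k]/4$ light points.

  The same holds for $\cA^\perp$. Call $Y\in\cA$ \emph{good} if $Y$ has at most
  $[k]/4$ light points in $\cA$, and $Y^\perp$ has at most $[k]/4$ light points
  in $\cA^\perp$. Then at least $h\omega/2$ members are good.

  \paragraph{Step 2: Each $X\in\cA$ is close to at most $q^{7s^2}$ good members.}
  Let $\Pi$ be the set of points which lie on more than $h/32$ members at
  distance at most $2s$ from $X$. These members meet $X$, since $2s<k$. So there
  are at most $q^{s+1}h/512$ of them, and $\#\Pi\le q^{s+1}[k]/16$. Call a
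  $(k+1)$-subspace $Z\supset X$ \emph{rich} if $Z\setminus X$ contains at least
  $q^{k-s}/2$ points of $\Pi$. The sets $Z\setminus X$ are pairwise disjoint, so
  there are at most $q^{2s+1}/8$ rich subspaces.

  Let $Y$ be good with $j=\partial(X,Y)\le s$. By the triangle inequality, every
  point of $Y$ outside $\Pi$ is a light point of $Y$. So there are at most
  $[k]/4$ such points. We claim that $X+Y$ is spanned by $X$ and the rich
  subspaces it contains. Otherwise $j\ge1$, and at least $q^{j-1}$ of the
  $(k+1)$-subspaces $Z$ between $X$ and $X+Y$ are not rich. For each of them,
  $Z\setminus X$ contains exactly $q^{k-j}$ points of $Y$, and more than half of
  these lie outside $\Pi$. In total this gives more than $q^{k-1}/2>[k]/4$ points
  of $Y$ outside $\Pi$, a contradiction.

  So $X+Y$ is spanned by $X$ and at most $s$ rich subspaces, which leaves at most
  $(1+q^{2s+1}/8)^s\le q^{s(2s+1)}$ possibilities. The same argument for
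  $\cA^\perp$ leaves at most $q^{s(2s+1)}$ possibilities for
  $X^\perp+Y^\perp=(X\cap Y)^\perp$. Given $X+Y$ and $X\cap Y$, the subspace
  $Y/(X\cap Y)$ is one of the $q^{j^2}$ complements of $X/(X\cap Y)$ in
  $(X+Y)/(X\cap Y)$. Altogether there are at most $q^{5s^2+2s}\le q^{7s^2}$
  possibilities for $Y$.

  \paragraph{Step 3.}
  We apply Lemma~\ref{lem:cs} to the set of good members. Together with Step~2
  and \eqref{eq:far}, it gives
  \[
    h[k]/2\le q^{7s^2}[k]+h[k]/512 .
  \]
  This contradicts $h>4q^{7s^2}$.
\end{proof}

\begin{lemma}\label{lem:ext}
  For $v=2k$, the number of extensions of $\cS_0$ is at most
  $2^{C_0\omega+kL}$, where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
  Put $u_s=4q^{7s^2}\omega$. There are at most $u_k$ free subspaces. For
  $s=k-1,\ldots,0$ in turn, we apply Lemma~\ref{lem:kw} with $u'=u_{s+1}$,
  $u=u_s$ and $\beta=q^{s+1}/(512\omega)$, which is permitted by
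  Lemma~\ref{lem:super}. The first round uses all free subspaces. Each later
  round uses the set $C(T)$ produced by the previous round, and the part of the
  extension which lies in it. In this way, an extension is determined by sets
  $T_{k-1},\ldots,T_0$ and a subset of a final set of size at most $4\omega$.
  Here $T_s$ is chosen from a known set of size at most $u_{s+1}$, and
  \[
    \#T_s\le x_s+1,\qquad x_s=3584\,(2s+1)\,q^{-s-1}\omega\ln q .
  \]

  For real $x>0$, a set of size at most $u$ has at most $(3(1+u/x))^x$ subsets of
  size at most $x$. Indeed, their number is at most $y^{-x}(1+y)^u$ for any
  $0<y\le1$, and we may take $y=x/(u+x)$. One further element contributes a
  factor of at most $2^L$. Since $u_{s+1}/x_s\le q^{7(s+1)^2+s+1}$, the logarithm
  of the number of choices for $T_s$ is at most
  \[
    L+O\bigl((s+1)^3q^{-s-1}\omega\log^2q\bigr),
  \]
  with an absolute constant. The sum of $(s+1)^3q^{-s-1}\log^2q$ over $s\ge0$ is
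  bounded independently of $q$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}(a)]
  The lower bound counts the subsets of one spread. For the upper bound, apply
  Lemma~\ref{lem:ext} to $\cS_0=\emptyset$. Here $\omega=q^k+1$ and
  $kL=2k^3\log q=O(q^k)$.
\end{proof}

\begin{remark}
  The assumption $v=2k$ matters. If $k+1$ divides $v$, we may pick any
  $k$-subspace in each member of a $(k+1)$-spread. For $q=2$ this gives
  $2^{\Omega(kN)}$ partial spreads.
\end{remark}

\subsection{The leading term}

\begin{proof}[Proof of Theorem~\ref{thm:small}(b)]
  A maximum partial spread has deficiency less than $N/Q\le\delta/L^2=o(\delta)$,
  and $\delta\to\infty$. Counting its subsets of size $m$ gives the lower bound.
  For the upper bound we may pass to a subsequence and assume that $\delta/N$
  converges.

  \paragraph{Case 1: The limit is positive.}
  Then $k$ and $v$ are fixed and $L=O(\log q)$. We apply Lemma~\ref{lem:largeq}
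  to $\cS_0=\emptyset$. As $L\tau=o(N)$, there are $2^{o(N)}$ choices for $T$. The
  rest of the partial spread is a subset of size $m-o(N)$ of a known set of size
  at most $(1+o(1))N$. Hence $\log P(m)\le NH(\delta/N)+o(N)$, as required.

  \paragraph{Case 2: $\delta=o(N)$.}
  Now $NH(\delta/N)=(1+o(1))\,\delta\log(N/\delta)$. Fix $0<\eta<1/4$. We use part
  (a) of Lemma~\ref{lem:conflict} if $k$ and $v$ are fixed, and part (b) if
  $v=2k$. In both cases, Lemma~\ref{lem:rigid} applies with $D=\eta Q$ and
  $\rho=\eta+o(1)$ to every partial spread $\cS$ of size $m$. Let $\cS'$ be the
  first partial spread of size $m$, in a fixed order, which contains the
  resulting set $\cR$. We specify $\cS$ in three stages.
  \begin{enumerate}[(i)]
  \item We choose $\cR$, which determines $\cS'$. By \eqref{eq:sets}, the
    logarithm of the number of choices is at most $L^2N/(\eta Q)+L=O(\delta)$.
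  \item We choose the subset $\cS'\setminus\cS$ of $\cS'$, which has size at most
    $\delta/(1-\rho)$. The logarithm of the number of choices is at most
    $\bigl((1-\eta)^{-1}+o(1)\bigr)\,\delta\log(N/\delta)$.
  \item Now $\cS_0=\cS\cap\cS'$ is known, and its deficiency satisfies
    $\delta\le\omega\le3\delta$ for large $q^k$. It remains to choose the
    extension $\cS\setminus\cS_0$. By Lemma~\ref{lem:largeq} or
    Lemma~\ref{lem:ext}, respectively, the logarithm of the number of choices is
    $O(\delta+kL)=O(\delta)$.
  \end{enumerate}
  Since $\log(N/\delta)\to\infty$, the stages (i) and (iii) are negligible. As
  $\eta$ can be taken arbitrarily small, the proof is complete.
\end{proof}

\section{MRD codes and subspace codes}\label{sec:mrd}

In this section, $2\le d\le k\le n$, $t=k-d+1$ and $v=k+n$.

\begin{theorem}\label{thm:mrd}
  Let $M$ be the number of $k\times n$ MRD codes over $\F_q$ of rank distance
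  $d$, linear or not.
  \begin{enumerate}[(a)]
  \item We have $\log M\le5L^2q^{t(n-\lceil d/2\rceil)}$.
  \item If $d=k$ and \eqref{eq:cond} holds, then
    \[
      \tfrac12\,q^{n-\lceil k/2\rceil}\le\log M\le5L^2q^{n-\lceil k/2\rceil}.
    \]
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Section~\ref{subsec:mrd}, part (a) is Lemma~\ref{lem:count} with $m=q^{nt}$
  and $\delta=0$. The lower bound in (b) follows from Lemma~\ref{lem:andre}.
\end{proof}

The isometry group of the rank metric has order at most $q^{v^2}$. So passing to
equivalence classes changes $\log M$ by at most $v^2\log q$. For $(k,n)=(3,4)$,
Lemma~\ref{lem:andre} gives $2^{q^2-1}$ codes, and we obtain the bounds stated in
the introduction.

For constant dimension codes in general, Lemma~\ref{lem:count} reads as follows.

\begin{theorem}\label{thm:codes}
  Let $m=\qbinom vt/\qbinom kt-\delta$ with $\delta\ge0$. The number of sets of
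  $m$ subspaces of dimension $k$ in $\F_q^v$ with subspace distance at least $2d$
  is at most $2^x$, where
  \[
    x=4L^2m\,q^{-t\lceil d/2\rceil}+L+8L\delta .
  \]
\end{theorem}

\begin{remark}
  The case $\delta=0$ is that of $q$-Steiner systems. For fixed $q$, $k$, $t$ and
  admissible $v\to\infty$, the logarithm of their number is
  $(1+o(1))(k-t)\,v\,m\log q$ by \cite{KSS}. Theorem~\ref{thm:codes} shows that
  this formula fails as long as $k^2v\log q$ is small compared with
  $q^{t\lceil d/2\rceil}$, in particular for fixed $v$ and large $q$. For $t\ge2$
  we do not know whether the exponents in Theorems~\ref{thm:mrd}(a)
  and~\ref{thm:codes} are sharp.
\end{remark}

\section{Translation planes and bent functions}\label{sec:planes}

\subsection{Translation planes}

In this subsection, $n$ denotes the order of a plane. By \cite{Andre}, the
isomorphism types of affine translation planes of order $n=p^k$, where $p$ is
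prime, correspond to the orbits of $\GL(2k,p)$ on the $k$-spreads of $\F_p^{2k}$.

\begin{theorem}\label{thm:planes}
  The number $T(n)$ of isomorphism types of translation planes of order $n=p^k$
  satisfies
  \[
    \log T(n)\le40\,k^4\,p^{\lfloor k/2\rfloor}\log^2p\le40\sqrt n\,\log^4n .
  \]
  If $n$ is a square, then $\log T(n)\ge\sqrt n-1-4\log^2n$. So
  $T(n)=2^{n^{1/2+o(1)}}$ for square orders.
\end{theorem}

\begin{proof}
  For $k=1$ there is only one type. For $k\ge2$, apply Theorem~\ref{thm:main}(a)
  with $q=p$, $v=2k$ and $\delta=0$. Here $L=2k^2\log p$ and
  $N/Q\le2p^{\lfloor k/2\rfloor}$. For even $k$, Lemma~\ref{lem:andre} yields
  $2^{\sqrt n-1}$ spreads, and an orbit contains at most $p^{4k^2}$ of them.
\end{proof}

\begin{remark}
  The upper bound also has the right order for $n=p^3$. Andr\'e's replacement of
  $x\mapsto ax$ by $x\mapsto ax^p$ on the $p-1$ norm classes of $\F_{p^3}^*$ gives
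  $2^{p-1}$ spreads, so $T(p^3)=2^{p^{1+o(1)}}$. For odd $k\ge5$ the order of
  growth remains open.
\end{remark}

\subsection{Bent functions}

Dillon's class $\mathcal{PS}$ \cite{Dillon} consists of two kinds of bent
functions on $\F_2^{2k}$. The support is either the set of nonzero vectors
covered by a partial $k$-spread of size $2^{k-1}$, or the union of the members of
a partial $k$-spread of size $2^{k-1}+1$.

\begin{theorem}\label{thm:bent}
  The class $\mathcal{PS}$ contains $2^{\Theta(2^k)}$ functions in $2k$
  variables. The same holds for its closure under affine changes of variables and
  the addition of affine functions.
\end{theorem}

\begin{proof}
  The subsets of size $2^{k-1}$ of one spread give $\binom{2^k+1}{2^{k-1}}$
  distinct functions. The upper bound follows from Theorem~\ref{thm:small}(a).
  Taking the closure multiplies the number by at most $2^{O(k^2)}$.
\end{proof}

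The other classical family, the Maiorana--McFarland class \cite{McFarland}, has
$(2^k)!\cdot2^{2^k}=2^{(1+o(1))k2^k}$ members. So for large $k$, almost none of
its functions is equivalent to a function in $\mathcal{PS}$, whichever partial
spreads are used.

\begin{thebibliography}{99}

\bibitem{Andre}
Johannes Andr\'e.
\newblock \"Uber nicht-Desarguessche Ebenen mit transitiver Translationsgruppe.
\newblock {\em Math. Z.}, 60:156--186, 1954.

\bibitem{Beutelspacher}
Albrecht Beutelspacher.
\newblock Partial spreads in finite projective spaces and partial designs.
\newblock {\em Math. Z.}, 145(3):211--229, 1975.

\bibitem{Bruck}
Richard~H. Bruck.
\newblock Finite nets. II. Uniqueness and imbedding.
\newblock {\em Pacific J. Math.}, 13:421--457, 1963.

\bibitem{Delsarte}
Philippe Delsarte.
\newblock Bilinear forms over a finite field, with applications to coding theory.
\newblock {\em J. Combin. Theory Ser. A}, 25(3):226--241, 1978.

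\bibitem{Dillon}
John~F. Dillon.
\newblock {\em Elementary Hadamard difference sets}.
\newblock PhD thesis, University of Maryland, 1974.

\bibitem{GHM}
Mahya Ghandehari, Hamed Hatami, and Ebadollah~S. Mahmoodian.
\newblock On the size of the minimum critical set of a Latin square.
\newblock {\em Discrete Math.}, 293:121--127, 2005.

\bibitem{GSS}
Neil~A. Gordon, Ron Shaw, and Leonard~H. Soicher.
\newblock Classification of partial spreads in $\PG(4,2)$.
\newblock Manuscript, 2004.

\bibitem{HKK}
Thomas Honold, Michael Kiermaier, and Sascha Kurz.
\newblock Classification of large partial plane spreads in $\PG(6,2)$ and related
  combinatorial objects.
\newblock arXiv preprint, 2016.

\bibitem{HKKsurvey}
Thomas Honold, Michael Kiermaier, and Sascha Kurz.
\newblock Partial spreads and vector space partitions.
\newblock In {\em Network Coding and Subspace Designs}, pages 131--170. Springer,
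  Cham, 2018.

\bibitem{KSS}
Peter Keevash, Ashwin Sah, and Mehtaab Sawhney.
\newblock The existence of subspace designs.
\newblock arXiv:2212.00870, 2022.

\bibitem{KW}
Daniel~J. Kleitman and Kenneth~J. Winston.
\newblock On the number of graphs without $4$-cycles.
\newblock {\em Discrete Math.}, 41:167--172, 1982.

\bibitem{LH}
Philippe Langevin and Xiang-Dong Hou.
\newblock Counting partial spread functions in eight variables.
\newblock {\em IEEE Trans. Inf. Theory}, 57(4):2263--2269, 2011.

\bibitem{MT}
Zlatka~T. Mateva and Svetlana~T. Topalova.
\newblock Line spreads of $\PG(5,2)$.
\newblock {\em J. Combin. Des.}, 17(1):90--102, 2009.

\bibitem{MV}
Sam Mattheus and Geertrui Van~de Voorde.
\newblock Upper bounds for the number of substructures in finite geometries from
  the container method.
\newblock arXiv preprint, 2024.

\bibitem{McFarland}
Robert~L. McFarland.
\newblock A family of difference sets in non-cyclic groups.
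\newblock {\em J. Combin. Theory Ser. A}, 15:1--10, 1973.

\bibitem{NS}
Esmeralda N\u{a}stase and Papa Sissokho.
\newblock The maximum size of a partial spread in a finite projective space.
\newblock {\em J. Combin. Theory Ser. A}, 152:353--362, 2017.

\bibitem{Samotij}
Wojciech Samotij.
\newblock Counting independent sets in graphs.
\newblock {\em European J. Combin.}, 48:5--18, 2015.

\end{thebibliography}

\end{document}
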